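# Specific heat peak of molecular solids: Why is the Debye temperature about 35 times the boson peak temperature?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Szewczyk *et al.* found that the Debye temperature $\Theta_D$ of many molecular crystals is close to 35 times the temperature $T_{BP}$ of the maximum in $C_p/T^3$, and left the reason open. We study this ratio in harmonic solids with $\alpha$ atoms and $n$ active modes per molecule. We prove that $\Theta_D/T_{BP}\ge 9.34\,(3\alpha/n)^{1/3}$ whenever the spectrum has no deficit of low-frequency modes relative to Debye's law. The constant is optimal, and we also obtain the largest peak height allowed at each ratio. For crystals bound by intermolecular springs, the same bound holds under arbitrary orientational disorder when affine elastic constants are used. Relative force-constant fluctuations of size $\varepsilon$ change the ratio only at order $\varepsilon^2$, whatever the number of orientations. Published data for 17 ordered or minimally disordered molecular crystals give $\Theta_D/T_{BP}=(11.9\pm1.2)\,\alpha^{1/3}$, with 10% scatter instead of 26%. Rare-gas crystals have nearly the same prefactor. The value 35 is therefore what one expects of molecules with about 25 atoms.

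## I. INTRODUCTION

A broad maximum in $C_p/T^3$ at a few kelvin, the boson peak (BP), is one of the standard low-temperature signatures of glasses [1, 2]. It also appears in molecular crystals with very little disorder [3, 4] and even in fully ordered ones [5]. Szewczyk *et al.* [6] observed it in tetrachloro-*m*-xylene (TCMX). Comparing TCMX with pentachloronitrobenzene (PCNB) and *p*-chloronitrobenzene (*p*-CNB), they found that the anomalies do not follow the number of available molecular orientations.

They also compiled data for 28 crystals and 24 glasses. The ratio $\Theta_D/T_{BP}$ clusters around 35 in the crystals, and 35 is roughly its lowest value in the glasses. Granato had obtained this number from a single interstitial resonance in a simple metal [7]. Similar values were known for several glasses [8–10], along with indications that the ratio depends on the family of materials [10]. Why the number should apply to molecular crystals was posed in Ref. [6] as an open question.

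Other work connects the peak with ordinary lattice dynamics. Crystals and glasses follow a common relation between peak height and position [11], and the peak has been associated with the lowest van Hove singularity [12, 13] and with phonon dispersion [14]. Empirical scaling forms now describe it in cryocrystals [15] and aromatic hydrocarbons [16]. To our knowledge, none of this work derives a bound on $\Theta_D/T_{BP}$ or a nonperturbative limit on how much disorder can change it.

Here we derive both. We optimize the spectrum against a thermal kernel, as is done for bounds on superconducting transition temperatures [17]. We also use Peierls' inequality [18] with plane-wave trial states, as in spectral geometry [19]. The two methods can be combined because the kernel that locates the peak is concave in the squared frequency up to its own maximum.

Section II sets up the problem. Section III contains the three results, and Section IV compares them with published measurements. Conclusions are drawn in Section V. Two technical proofs are given in Appendices A and B.

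## II. MODEL AND METHOD

### A. Harmonic specific heat

We express frequencies as temperatures, $\theta=\hbar\omega/k_B$. Let $N(\theta)$ be the number of modes per molecule up to $\theta$, and $n$ their total number. Thus $n=3\alpha$ if all atomic motions are kept, $n=6$ for rigid nonlinear molecules, and $n=3$ for point particles. The specific heat per molecule, in units of $k_B$, is

$$c(T)=\int E(\theta/T)\,dN(\theta),\qquad E(x)=\frac{(x/2)^2}{\sinh^2(x/2)}. \tag{1}$$

As in Ref. [6], $\Theta_D$ is defined per atom. We also use the familiar Debye temperature per molecule, $\Theta_M=\alpha^{-1/3}\Theta_D$, and $\Theta_n=(n/3)^{1/3}\Theta_M$. Debye's law then reads

$$N_D(\theta)=n(\theta/\Theta_n)^3,\qquad c_D(T)=\tfrac45\pi^4\,n\,(T/\Theta_n)^3. \tag{2}$$

The peak height is $h=c(T_{BP})/c_D(T_{BP})$, and we write

$$\Theta_D/T_{BP}=\alpha^{1/3}Q,\qquad Q=\Theta_M/T_{BP}. \tag{3}$$

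For rigid molecules the spectrum is fixed by the molecular mass, the inertia tensor and the intermolecular force constants. These determine $Q$ without reference to $\alpha$. The task is to find what constrains $Q$.

Put $y(x)=x\coth(x/2)$, which is increasing. Since $x\,dE/dx=(2-y)E$,

$$T^4\frac{d}{dT}\frac{c}{T^3}=\int K(\theta/T)\,dN,\qquad K=(y-5)E,\qquad x^2K=-\frac{d}{dx}(x^3E). \tag{4}$$

The kernel $K$ changes sign at $x_0=4.928$, which gives the well-known peak position of an Einstein oscillator. The next lemma is proved in Appendix A. Primes denote derivatives with respect to $\lambda=x^2$.

**Lemma.** *The function $-E'$ is positive and decreasing. The function*

$$\sigma=\frac{2\lambda E''}{-E'}=\frac{y^2-3y+2E}{y-2}$$

*increases strictly from $0$ to $\infty$.*

From $K=-2\lambda E'-3E$ we obtain, for any constant $\mu$,

$$(K+\mu E)'=(-E')\,(5-\mu-\sigma). \tag{5}$$

For $0\le\mu<5$, the function $K+\mu E$ therefore has a single maximum, located at $\sigma=5-\mu$. Below that point its derivative is a product of two positive decreasing functions, so it is concave in $\lambda$. For $\mu=0$ the maximum is at $y^2-8y+10+2E=0$, which gives

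$$x_m=6.400,\qquad y(x_m)=6.4214,\qquad E(x_m)=0.06828,\qquad K_m=K(x_m)=0.09705. \tag{6}$$

### B. Excess condition

We say that a spectrum satisfies the *excess condition up to $\eta\Theta_n$* if

$$\int\varphi(\theta^2)\,dN\ \ge\ \int_0^{\eta\Theta_n}\varphi(\theta^2)\,dN_D \tag{7}$$

for every convex, nonincreasing function $\varphi\ge0$ that vanishes at large argument.

Integration by parts shows that Eq. (7) holds if $N\ge N_D$ for $\theta\le\eta\Theta_n$. It holds in particular if the density of states stays at or above the Debye level in that range, which is the usual meaning of an excess of modes. No assumption is made about the origin of the modes.

## III. SPECIFIC HEAT RESULTS

### A. The smallest possible ratio

For $z>x_0$, with $y=y(z)$, define

$$r(z)=z\left(\frac{y-2}{y-5}\right)^{1/3},\qquad h_+(z)=\frac{15}{4\pi^4}\left[\int_0^z x^2E\,dx+\frac{z^3E(z)}{y-5}\right]. \tag{8}$$

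Since $r^3=z^3(1+3E/K)$, Eq. (4) gives $dr^3/dz=-3z^3E\,K^{-2}\,dK/dz$. Hence $r(z)$ decreases from infinity to a minimum at $x_m$ and then increases to infinity. We set

$$r_*=r(x_m)=9.343,\qquad \eta_*=x_m/r_*=0.685,$$

so that $\eta_*^3\,[K_m+3E(x_m)]=K_m$.

**Theorem 1.** *Suppose that the excess condition holds with $\eta=\eta_*$.*

*(a) The function $c/T^3$ decreases strictly for $T>\Theta_n/r_*$. Every peak therefore satisfies*

$$\frac{\Theta_D}{T_{BP}}\ \ge\ r_*\left(\frac{3\alpha}{n}\right)^{1/3}. \tag{9}$$

*If the condition is known only for $\eta=1/2$, Eq. (9) holds with $9$ in place of $r_*$.*

*(b) If $\Theta_n/T_{BP}=r(z)$ with $x_0<z<x_m$, then $h\le h_+(z)$.*

*(c) The constant $r_*$ and the curve $h_+$ are attained. Every value of $\Theta_n/T_{BP}$ in $[r_*,\infty)$ occurs.*

*Proof.* (a) Let $\Delta(x)=K_m-K(x)$ for $x\le x_m$, and $\Delta=0$ beyond. By Eq. (5), $K\le K_m-\Delta$ everywhere, and $\Delta$ is convex and nonincreasing in $x^2$. Put $r=\Theta_n/T$ and $\xi=\min(\eta r,x_m)$. Applying Eq. (7) to $\Delta$ and integrating with Eq. (4), we find

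$$\frac1n\int K\,dN\ \le\ K_m-\frac{1}{r^3}\int_0^{\xi}3x^2\Delta\,dx=K_m-\left(\frac{\xi}{r}\right)^3[K_m+3E(\xi)]. \tag{10}$$

If $\eta=\eta_*$ and $r<r_*$, then $\xi/r=\eta_*$ and $E(\xi)>E(x_m)$, so the right side is negative. If $\eta=1/2$ and $r\le9$, then $E(\xi)\ge E(4.5)>0.230>7K_m/3$, and the right side is again negative. Equation (4) gives the claim.

(c) Let $N_{\rm ext}$ follow Debye's law up to $\theta_0=\eta_0\Theta_n$, where $0<\eta_0<1$, and place all remaining modes at $\theta_0$. Then $N_{\rm ext}\ge N_D$ up to $\Theta_n$. With $x=\theta_0/T$,

$$\int K\,dN_{\rm ext}=nE(x)\left[(1-\eta_0^3)(y-5)-3\eta_0^3\right].$$

This expression changes sign exactly once, from positive to negative as $T$ increases. The unique peak is at the value $x=z$ for which $\eta_0^3=(y-5)/(y-2)$. There $\Theta_n/T_{BP}=r(z)$, and Eq. (1) gives $h=h_+(z)$. As $\eta_0$ ranges over $(0,1)$, $z$ takes every value above $x_0$.

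(b) Choose $\mu=5-\sigma(z)>0$. Then $G=K+\mu E$ has its maximum at $z$. The function equal to $G(z)-G$ below $z$ and zero above is convex and nonincreasing in $x^2$. Also $z/r(z)<\eta_*$, because $(y-5)/(y-2)$ increases with $z$. Thus Eq. (7) applies, and at $T=T_{BP}$ it yields

$$\int G\,dN\le\int G\,dN_{\rm ext},$$

where $N_{\rm ext}$ has $\theta_0=zT_{BP}$. Both spectra have $\int K\,dN=0$ at this temperature. Dividing by $\mu$ gives $h\le h_+(z)$. ∎

The prefactor of $\alpha^{1/3}$ in Eq. (9) is 9.34 for point particles and 7.41 for rigid molecules. Equality holds for a Debye spectrum that ends in a flat band at $0.685\,\Theta_n$, which is an idealized van Hove singularity. Its peak height is 1.27.

Three consequences of the proof will be useful.

1. A linear term from two-level systems only makes the slope of $C_p/T^3$ more negative. Part (a) therefore survives its addition.
2. If the internal modes of a molecule lie above $x_gT_{BP}$, with $x_g\ge x_m$, each contributes at most $K(x_g)$ to Eq. (4). Part (a) then holds with $n=6+(3\alpha-6)K(x_g)/K_m$. For $\alpha=18$ and $x_g=15$ this gives $n=6.34$, which lowers the bound by 2%.
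3. Choosing $\mu=5-\sigma(x_0)$ gives $G\le\mu E(x_0)$. Without any excess condition, every harmonic peak thus obeys

$$c(T_{BP})\le nE(x_0)=0.1784\,n. \tag{11}$$

### B. Arbitrary orientational disorder

We now derive the excess condition from a microscopic model. Consider $L$ molecules of mass $M$, attached to the sites $\mathbf R_I$ of a periodic Bravais lattice and frozen in any pattern of orientations. Let $H\ge0$ be their dynamical matrix. We assume that translating each molecule rigidly by $\mathbf u_I$ costs the energy

$$\tfrac12\sum_{I<J}(\mathbf u_I-\mathbf u_J)\cdot\Phi_{IJ}(\mathbf u_I-\mathbf u_J), \tag{12}$$

where the symmetric matrices $\Phi_{IJ}$ are positive semidefinite and of finite range. Any set of unstressed atom–atom springs has this property. Librations and their coupling to translations are otherwise unrestricted.

The affine acoustic tensor is

$$\Gamma(\mathbf k)=\frac1{LM}\sum_{I<J}\Phi_{IJ}\,[\mathbf k\cdot(\mathbf R_I-\mathbf R_J)]^2 .$$

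Write its eigenvalues as $v_b(\hat{\mathbf k})^2k^2$ and its eigenvectors as $\mathbf e_b$. The speeds $v_b$, taken to be positive, define affine Debye temperatures $\Theta_D^A$ and $\Theta_n^A$ in the usual way. Here and below we assume that the spectra and lattice averages converge as $L\to\infty$.

**Theorem 2.** *If the three regions $\hbar v_bk\le\eta k_B\Theta_n^A$ lie inside the Brillouin zone, Eq. (7) holds with $\Theta_n^A$ in place of $\Theta_n$. Theorem 1(a) then bounds $\Theta_D^A/T_{BP}$, whatever the strength or correlations of the disorder.*

*Proof.* Let $\psi_{\mathbf kb}$ be the normalized, mass-weighted displacement with $\mathbf u_I\propto\mathbf e_b\,e^{i\mathbf k\cdot\mathbf R_I}$. These vectors are orthonormal for $\mathbf k$ in the zone. Equation (12) and $|1-e^{it}|\le|t|$ give $\langle\psi|H|\psi\rangle\le v_b^2k^2$. For $\varphi\ge0$ convex and nonincreasing, Jensen's inequality gives

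$$\mathrm{Tr}\,\varphi(H)\ge\sum\langle\psi|\varphi(H)|\psi\rangle\ge\sum\varphi(\langle\psi|H|\psi\rangle)\ge\sum\varphi(v_b^2k^2).$$

Restrict the sums to the three regions, divide by $L$, and let $L\to\infty$. The last sum becomes the right side of Eq. (7). The proof of Theorem 1(a) used $\Theta_n$ only through that inequality. ∎

The condition on the zone is mild. In the three cubic Bravais lattices, the inscribed radius of the zone is at least 0.805 times the Debye wave number. For isotropic sound speeds with $v_T\le v_L$, $v_T$ is at least $(2/3)^{1/3}$ times the Debye speed. One may then take $\eta=0.70$ for $n=3$ and $\eta=0.55$ for $n=6$.

For an ordered crystal of point particles, $\Gamma$ is the long-wavelength limit of $H$, so $\Theta_D^A=\Theta_D$. In general, nonaffine relaxation makes $\Theta_D$ smaller than $\Theta_D^A$. The next result limits the part of this softening that is caused by disorder.

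### C. Minimal disorder

Let $\bar H$ be the average of $H$ over all lattice translations. The unit cell may now contain several molecules, and Eq. (12) is not needed. Bars denote properties of this *average crystal*, which we assume to obey Debye's law at low frequency. We measure the disorder by a number $\varepsilon<1$ such that

$$(1-\varepsilon)\bar H\le H\le(1+\varepsilon)\bar H. \tag{13}$$

For example, this holds if each spring constant stays within a fraction $\varepsilon$ of its average and the masses and spring geometry are fixed. Define

$$B=\sup_\theta\frac{\bar N(\theta)}{\bar N_D(\theta)},\qquad\delta=\frac{B\,\varepsilon^2}{(1-\varepsilon)^{7/2}},\qquad b=\frac{c}{\bar c_D},\qquad\bar b=\frac{\bar c}{\bar c_D}.$$

**Theorem 3.** *At every temperature,*

$$0\le b-\bar b\le4.1\,\delta,\qquad\left|\frac{d(b-\bar b)}{d\ln T}\right|\le15\,\delta. \tag{14}$$

The proof is in Appendix B. The estimate has no remainder term, and it does not involve the number of orientations or their spatial correlations.

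If the disordered solid has a $T^3$ limit, the first inequality gives

$$(1+4.1\delta)^{-1/3}\,\bar\Theta_D\le\Theta_D\le\bar\Theta_D. \tag{15}$$

For point particles $\bar\Theta_D=\Theta_D^A$. Theorem 2 with $\eta=\eta_*$ then bounds the calorimetric ratio itself: $Q\ge9.34\,(1+4.1\delta)^{-1/3}$.

Theorem 3 also controls the ratio from both sides.

**Corollary.** *Suppose that $d^2\bar b/d(\ln T)^2\le-\kappa<0$ on an open interval containing the maximum of $\bar b$, and that $\bar b\le\max\bar b-\gamma$ outside it. If $4.1\delta<\gamma$, the disordered solid has a peak, and its highest peak satisfies*

$$\left|\ln\frac{\Theta_D/T_{BP}}{\alpha^{1/3}\,\bar Q}\right|\le\left(1.4+\frac{15}{\kappa}\right)\delta. \tag{16}$$

*Proof.* Outside the interval, $b\le\max\bar b-\gamma+4.1\delta$, which is less than $\max\bar b\le b(\bar T_{BP})$. Hence $b$ attains its maximum inside. Its slope vanishes there, so

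$$\kappa\,|\ln(T_{BP}/\bar T_{BP})|\le|d\bar b/d\ln T|\le15\delta .$$

Equation (15) adds at most $4.1\delta/3<1.4\delta$. ∎

A minimally disordered crystal thus inherits both its peak and its value of $Q$ from an ordered lattice, up to terms of second order in the disorder.

## IV. DISCUSSION

### A. Quasiplanar and other molecular crystals

Rare-gas solids provide the simplest test, since $\alpha=1$ and $n=3$. The Debye coefficients and peak temperatures listed in Ref. [15] give $Q=11.2$, 11.4, 11.5 and 11.0 for Ne, Ar, Kr and Xe. The helium isotopes and hydrogen give 10.6–10.8. The optimal bound 9.34 is less than 20% below all seven values.

Table 1 applies Eq. (3) to molecular crystals from Ref. [6]. While $\Theta_D/T_{BP}$ varies by more than a factor of three, $Q$ stays between 9.7 and 13.9.

**Table 1.** Ordered and minimally disordered molecular crystals. The ratios are from Table 3 of Ref. [6].

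| Crystal | $\alpha$ | $\Theta_D/T_{BP}$ | $Q$ |
|---|---|---|---|
| CBr₂Cl₂, CBrCl₃, CCl₄ | 5 | 16.6, 21.0, 19.0 | 9.7, 12.3, 11.1 |
| Normal and deuterated thiophene | 9 | 28.8, 27.6 | 13.8, 13.3 |
| PCNB | 14 | 33.0 | 13.7 |
| TCMX | 18 | 32.4 | 12.4 |
| Six benzophenone crystals | 24 | 34.9, 31.8, 35.9, 29.9, 34.7, 34.7 | 12.1, 11.0, 12.4, 10.4, 12.0, 12.0 |
| Adamantanone, fluoro- and cyanoadamantane | 25, 26, 27 | 29.9, 31.8, 36.5 | 10.2, 10.7, 12.2 |
| TPD | 72 | 53.1 | 12.8 |

The mean and standard deviation give

$$\Theta_D/T_{BP}=(11.9\pm1.2)\,\alpha^{1/3}, \tag{17}$$

with an exponent that was not fitted. This equals 35 at $\alpha\approx25$. Nine of the 17 crystals have $24\le\alpha\le27$.

The 13 crystals with $9\le\alpha\le27$ cannot by themselves distinguish Eq. (17) from a constant ratio, since the two descriptions leave scatters of 10% and 9%. The distinction comes from extrapolation. Their mean, $Q=12.0$, predicts ratios of 12.0, 20.6 and 50 for $\alpha=1$, 5 and 72. The observed values are 11.0–11.5, 16.6–21.0 and 53.1.

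The hydrocarbon data of Ref. [16] give an independent check of the prefactor. Its four well-resolved peaks, in coronene, corannulene, pyrene and perylene, yield $Q=10.8$, 11.5, 12.9 and 14.7. The two peaks described there as weakly resolved yield 10.8 for tetracene and about 36 for pentacene. The latter obeys Eq. (9) but not Eq. (17).

The height bound adds information about which modes take part. For CBr₂Cl₂, $h=3.4$. Theorem 1(b) allows only 1.7 with $n=3$, but 3.9 with $n=6$. Translations alone cannot produce this peak, in agreement with the role assigned to low-lying optical modes in Ref. [4].

One entry of Ref. [6] fails even Eq. (11). The tabulated values for ThBr₄ imply $C_p(T_{BP})=27.3$ J mol⁻¹ K⁻¹, whereas all 15 modes together allow at most 22.3. Either that entry needs correction or the peak is not harmonic.

For the quasiplanar crystals, Theorem 3 makes precise the suggestion [6] that molecular asymmetry matters more than the number of orientations. What limits the effect of disorder on the harmonic peak is $\varepsilon$, which measures how much the dynamical matrix changes when molecules are reoriented.

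In TCMX, $h\approx1.47$. If its average crystal had no excess of modes ($B=1$), Eq. (14) would require $\varepsilon>0.2$. Thus either the force constants fluctuate by more than 20%, despite the similar sizes of Cl and CH₃, or an excess is already present in the ordered average lattice. Theorem 1 does not require a peak to exist, so it is compatible with the absence of one in *p*-CNB.

### B. Glasses and disordered crystals

Table 2 extends the comparison to strongly disordered solids. The glassy crystals are cyclohexanol, the two ethanols and the two freons of Ref. [6]. The molecular glasses are the eleven entries of its Table 4 from glycerol to ultrastable TPD.

**Table 2.** Means and sample standard deviations for four families of solids.

| Family | Entries | $\alpha$ | $\Theta_D/T_{BP}$ | $Q$ |
|---|---|---|---|---|
| Rare-gas crystals | 4 | 1 | 11.3 ± 0.2 | 11.3 ± 0.2 |
| Crystals of Table 1 | 17 | 5–72 | 31.3 ± 8.1 | 11.9 ± 1.2 |
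| Glassy crystals of flexible molecules | 5 | 8–19 | 37.5 ± 9.3 | 17.1 ± 1.8 |
| Molecular glasses | 11 | 9–72 | 45.9 ± 11.2 | 17.5 ± 2.3 |

The rescaling reveals a distinction that the original ratio hides. TCMX and the ethanol glassy crystals both have $\Theta_D/T_{BP}\approx33$. In terms of $Q$, TCMX lies close to the rare gases and ethanol lies with the glasses. We made this grouping after inspecting the data. If all 22 molecular crystals are pooled, rescaling reduces the scatter less, from 26% to 20%.

The apparent lower limit of 35 in molecular glasses also has a simple reading. The smallest molecule in that set has nine atoms, and $17.5\times9^{1/3}\approx36$. We therefore expect glasses of smaller molecules to fall below 35, with a ratio near 25 for triatomic molecules. An ordered crystal of 60-atom molecules should give about 47.

The scope of these statements is limited in three ways.

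- The prefactors 11.9 and 17.5 are empirical. By Theorem 1(c), the excess condition alone gives no upper bound on the ratio.
- For real molecular solids, the excess condition with the calorimetric $\Theta_D$ remains a hypothesis, which can be tested against measured densities of states. Theorem 2 proves its affine version for the model of Eq. (12).
- We do not explain the ratios of network glasses, polymers or mixed cyanides, which have no evident molecular unit. Nor does a harmonic theory address the density of two-level systems.

## V. CONCLUSION

A harmonic solid that satisfies the excess condition has $\Theta_D/T_{BP}\ge9.34\,(3\alpha/n)^{1/3}$, and this constant cannot be improved. With affine elastic constants, the bound extends to arbitrary orientational disorder. Weak disorder changes the ratio only at second order, with an estimate that is independent of the number of orientations.

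These results and the published data answer the question of Ref. [6] for molecular crystals. Their ratio is the product of a lattice factor near 12, almost the same as in solid argon, and the factor $\alpha^{1/3}$ that enters when the Debye temperature is defined per atom. For the molecules studied most often, this product happens to be close to Granato's value of 35.

## APPENDIX A: PROOF OF THE LEMMA

The product formula for the hyperbolic sine gives

$$E=\prod_{j\ge1}(1+\lambda/a_j)^{-2},\qquad a_j=4\pi^2j^2 .$$

Each factor is the Laplace transform of a gamma distribution, and the means $2/a_j$ have a finite sum. Therefore

$$E=\int_0^\infty e^{-\tau\lambda}\,d\nu(\tau) \tag{A1}$$

for a probability measure $\nu$ on $(0,\infty)$. This proves that $-E'$ is positive and decreasing.

Let $p_j=\lambda/(\lambda+a_j)$ and $S=\sum_jp_j$. Write $\langle\cdot\rangle$ for an average with weights $p_j/S$. Logarithmic differentiation of $-E'=2E\sum_j(\lambda+a_j)^{-1}$ gives

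$$\sigma=4S+2\langle p\rangle .$$

This vanishes at $\lambda=0$ and diverges as $\lambda\to\infty$. Differentiating again, with $dp_j/d\ln\lambda=p_j(1-p_j)$, gives

$$\frac12\frac{d\sigma}{d\ln\lambda}=2\sum_jp_j(1-p_j)+\langle p(1-p)\rangle-\mathrm{Var}\,p. \tag{A2}$$

If $S<1/2$, every $p_j$ is below $1/2$, and $\mathrm{Var}\,p\le\langle p^2\rangle\le\langle p(1-p)\rangle$. If $S\ge1/2$, then

$$\mathrm{Var}\,p\le\langle p\rangle(1-\langle p\rangle)\le1-\langle p\rangle=\frac1S\sum_jp_j(1-p_j)\le2\sum_jp_j(1-p_j).$$

In both cases Eq. (A2) is strictly positive.

Finally, $x\,dE/dx=(2-y)E$ and $x\,dy/dx=y-2E$ give $-2\lambda E'=(y-2)E$ and $4\lambda^2E''=(y^2-3y+2E)E$. Their ratio is the stated expression for $\sigma$. ∎

## APPENDIX B: PROOF OF THEOREM 3

We work first in a finite periodic sample. By Eq. (13), $H$ and $\bar H$ have the same null space, which we remove. Set $V=H-\bar H$ and $H_s=\bar H+sV$. For a smooth function $f$, let $F(s)=\mathrm{Tr}\,f(H_s)$.

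The matrix $f'(\bar H)$ commutes with lattice translations, and the translational average of $V$ is zero. Hence $F'(0)=\mathrm{Tr}\,f'(\bar H)V=0$. In an eigenbasis of $H_s$, the Daleckii–Krein formula [20] gives

$$F''(s)=\sum_{i,j}\frac{f'(\lambda_i)-f'(\lambda_j)}{\lambda_i-\lambda_j}\,|V_{ij}|^2, \tag{B1}$$

where the quotient means $f''(\lambda_i)$ for equal eigenvalues. For convex $f$, this implies $F(1)\ge F(0)$. Since $E$ is convex in $\lambda$, we obtain $b\ge\bar b$.

For the upper bounds, write $V_{ij}=\sqrt{\lambda_i\lambda_j}\,W_{ij}$. Equation (13) implies $H_s\ge(1-\varepsilon)\bar H$ and $\|W\|\le\varepsilon/(1-\varepsilon)$. For $\lambda_i<\lambda_j$,

$$\lambda_i\lambda_j\frac{f'(\lambda_j)-f'(\lambda_i)}{\lambda_j-\lambda_i}=\int_{\lambda_i}^{\lambda_j}\lambda^2f''(\lambda)\,\frac{\lambda_i\lambda_j\,d\lambda}{(\lambda_j-\lambda_i)\lambda^2}.$$

The weight on the right integrates to one. The expression is therefore bounded in magnitude by $m_f(\lambda_i)$, where

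$$m_f(\lambda)=\sup_{\ell\ge\lambda}\ell^2|f''(\ell)|$$

is nonincreasing. It follows that

$$|F''(s)|\le\sum_{i,j}[m_f(\lambda_i)+m_f(\lambda_j)]\,|W_{ij}|^2\le2\|W\|^2\sum_im_f(\lambda_i).$$

The min–max principle gives $\lambda_i\ge(1-\varepsilon)\bar\lambda_i$. Taylor's formula then yields

$$|F(1)-F(0)|\le\frac{\varepsilon^2}{(1-\varepsilon)^2}\sum_im_f\big((1-\varepsilon)\bar\lambda_i\big). \tag{B2}$$

By Eq. (A1), $E$ and $K$ are the $\nu$-averages of $g_E(u)=e^{-u}$ and $g_K(u)=(2u-3)e^{-u}$, with $u=\tau\theta^2/T^2$. Apply Eq. (B2) to either function $g$, divide by $L$, and let $L\to\infty$. Since $m_g$ is nonincreasing and $\bar N\le B\bar N_D$, the right side is at most

$$\delta\,A_g\int e^{-\tau\theta^2/T^2}d\bar N_D,\qquad A_g=\frac{2}{\sqrt\pi}\int_0^\infty u^{1/2}m_g(u)\,du .$$

Averaging over $\nu$ turns the integral over $\bar N_D$ into $\bar c_D(T)$. By Eqs. (1) and (4), it remains only to bound the two constants $A_g$.

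For $g_E$, we have $m_g=4e^{-2}$ for $u\le2$ and $m_g=u^2e^{-u}$ beyond. Thus

$$A_E=\frac2{\sqrt\pi}\left[\frac{16\sqrt2}{3e^2}+\int_2^\infty u^{5/2}e^{-u}du\right]=\frac{2}{\sqrt\pi}\,(1.021+2.591)<4.1 .$$

For $g_K$, the function $u^2|2u-7|e^{-u}$ has its maxima at $u=(13\pm\sqrt{57})/4$, with values 2.032 and 0.508. At $u=3$ it equals 0.448. Hence $m_g\le2.04$ on $[0,3]$ and $m_g\le0.51$ on $[3,5.14]$. Beyond 5.14, the integrand $u^{1/2}m_g$ is the derivative of $-2u^{7/2}e^{-u}$. The three ranges give

$$A_K\le\frac2{\sqrt\pi}\,(7.07+2.20+3.61)<15 .$$

This proves Eq. (14). ∎
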